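# A short proof that the differential Pontryagin class transgresses to the Virasoro group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debray, Liu and Weis proved that transgression identifies the differential lifts of $p_1$ on $B_\bullet \mathrm{GL}_1^+(\mathbb R)$ with the Virasoro extensions of $\mathrm{Diff}^+(S^1)$, and that the Whitney-additive lift has central charge $-12$. We give an elementary proof. The lifts are classified by a dimension count, the transgression is computed by the chain rule, and the central charge follows from the parallelogram law for $2\times2$ matrices.

## 1. The theorem

Let $S^1=\mathbb R/2\pi\mathbb Z$ and $\Gamma=\mathrm{Diff}^+(S^1)$, and let $\mathbb T$ be the group of unit complex numbers. The Bott–Thurston cocycle [Bo77] is
$$
b(\gamma_1,\gamma_2)=\int_{S^1}\log(\gamma_1'\circ\gamma_2)\;d\log\gamma_2' .
$$
The *Virasoro group* $\widetilde\Gamma_c$ of central charge $c\in\mathbb R$ is the central extension of $\Gamma$ by $\mathbb T$ with cocycle $\exp(-ic\,b/48\pi)$.

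Let $\mathbb Z(n)=(\mathbb Z\to\Omega^0\to\dots\to\Omega^{n-1})$ be the smooth Deligne complex, with $\mathbb Z$ in degree $0$. Let $B_\bullet G$ be the classifying stack of a Lie group $G$, presented by its nerve $(G^m)_{m\geq0}$. The group $H^3(B_\bullet\Gamma;\mathbb Z(1))=H^2(B_\bullet\Gamma;\underline{\mathbb T})$ classifies smooth central extensions of $\Gamma$ by $\mathbb T$ [Br, Prop. 1.6].

Write $\widehat H(G)=H^4(B_\bullet G;\mathbb Z(2))$ and $\mathrm{GL}_n^+=\mathrm{GL}_n^+(\mathbb R)$. A *lift of $p_1$* is a class in $\widehat H(\mathrm{GL}_n^+)$ that the truncation $t:\mathbb Z(2)\to\mathbb Z$ sends to the first Pontryagin class. We identify $\mathrm{GL}_1^+$ with $\mathbb R$ by the logarithm. Since $B\mathbb R$ is contractible, every element of $\widehat H(\mathbb R)$ is a lift of $p_1$.

A *Whitney family* is a sequence of lifts $\alpha_n\in\widehat H(\mathrm{GL}_n^+)$ such that $\alpha_{m+n}$ restricts to $\mathrm{pr}_1^*\alpha_m+\mathrm{pr}_2^*\alpha_n$ on $\mathrm{GL}_m^+\times \mathrm{GL}_n^+$. The *distinguished lift* $\hat p_1\in\widehat H(\mathbb R)$ is the member $\alpha_1$ of such a family. We will prove that it is well defined.

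Finally, let $E=\Gamma\backslash S^1\to B_\bullet\Gamma$ be the universal circle bundle, and let $q:E\to B_\bullet\mathbb R$ classify its vertical tangent bundle $V$. *Transgression* is the homomorphism
$$
\tau=\int_{S^1}\circ\; q^*:\ \widehat H(\mathbb R)\longrightarrow H^3(B_\bullet\Gamma;\mathbb Z(1)).
$$

**Theorem** (Debray–Liu–Weis [DLW]). *The group $\widehat H(\mathbb R)$ of lifts of $p_1$ is a real line, and $\tau$ maps it isomorphically onto $\{[\widetilde\Gamma_c]:c\in\mathbb R\}$. Moreover $\tau(\hat p_1)=[\widetilde\Gamma_{-12}]$.*

### Previous work and what is new

The theorem answers a question of Freed and Hopkins [ADH, Question 17.3.8]. The only earlier proof I know is that of [DLW]. The contribution here is a simpler proof, which replaces each of the three main parts of theirs.

| Task | In [DLW] | Here |
|---|---|---|
| Compute $\widehat H(\mathbb R)$ | Bott's isomorphism $H^m(B_\bullet G;\Omega^k)\cong H^{m-k}_{sm}(G;\mathrm{Sym}^k\mathfrak g^\vee)$ [Bo73] and Lie algebra cohomology | $\Omega^k(\mathbb R^m)=0$ for $k>m$ |
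| Compute $\tau$ | A cochain chase through a bisimplicial resolution of a double quotient of the frame bundle | One substitution |
| Locate $\hat p_1$ | Classification of lifts by invariant polynomials, and compatibility of Bott's isomorphism with products and with Chern–Weil theory | The parallelogram law |

The proof uses no result of [DLW]. Nor does it use Bott's isomorphism, the van Est theorem, the Chern–Weil homomorphism, or Segal's classification of the extensions of $\Gamma$.

Several ingredients are known:

- The Bott–Thurston cocycle is built from the $1$-cocycle $\log\gamma'$ in [Bo77]. See [Os, §1.2] for a cup-product formulation.
- The cocycle $x_1\,dx_2$, and the use of a cup square on the circle group to fix constants, appear in [DLW].
- Reading a pairing on $\mathfrak g$ from a $2$-form on $G^2$ is standard in shifted symplectic geometry; see [CZ].
- Step 3 is the classical Gelfand–Fuks computation [GF], included for completeness.

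## 2. Standard tools

**Forms on the nerve** [BSS, Du]. For a finite-dimensional Lie group $G$, the double complex $\Omega^k(G^m)$ computes $H^*(BG;\mathbb R)$. Its differential is $\delta+(-1)^md$, where $\delta$ is the alternating sum of the pullbacks along the face maps. The subcomplex with $k\ge2$ computes $H^*(B_\bullet G;\Omega^{\ge2})$. We put
$$
F(G)=H^4(B_\bullet G;\Omega^{\ge 2}).
$$

The cup product of $\xi,\zeta\in\Omega^1(G)$ is $-\mathrm{pr}_1^*\xi\wedge\mathrm{pr}_2^*\zeta\in\Omega^2(G^2)$, the minus sign being the Koszul sign. For $\mathrm{SO}_2=\mathbb R/2\pi\mathbb Z$ with angle $x$, the Euler class $e$ is represented by $\pm dx/2\pi$. Hence
$$
p_1=e^2=\Big[-\frac{dx_1\wedge dx_2}{4\pi^2}\Big]\neq0\quad\text{in }H^4(B\mathrm{SO}_2;\mathbb R). \tag{1}
$$

**Curvature.** The map $d:\Omega^1\to\Omega^2$ defines a map of complexes $\kappa:\mathbb Z(2)\to\Omega^{\ge2}$. The classes $t\alpha$ and $\kappa\alpha$ have the same image in real cohomology, and there is an exact sequence
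$$
H^3(BG;\mathbb R)\to\widehat H(G)\xrightarrow{(t,\kappa)}H^4(BG;\mathbb Z)\oplus F(G)\xrightarrow{\text{difference}}H^4(BG;\mathbb R). \tag{2}
$$
Indeed, put $\mathbb R(2)=(\mathbb R\to\Omega^0\to\Omega^1)$. Then (2) comes from $0\to\mathbb Z(2)\to\mathbb Z\oplus\mathbb R(2)\to\mathbb R\to0$, because $\kappa:\mathbb R(2)\to\Omega^{\ge2}$ is a quasi-isomorphism by the Poincaré lemma. The signs agree because $t,\kappa:\mathbb R(2)\to\Omega^\bullet$ are homotopic, via $+\mathrm{id}$ on $\Omega^0$ and $-\mathrm{id}$ on $\Omega^1$.

**Fibre integration** [GT; HS, §3.5]. The complex $\mathbb Z(2)$ describes circle bundles with connection, and integration over $S^1$ is holonomy along the fibre. It is normalized, as in [DLW], to extend integration of forms. Thus it sends the class of a $\delta$-closed form $A\in\Omega^1(\Gamma^2\times S^1)$ to the extension with cocycle $\exp\big(2\pi i\int_{S^1}A\big)$.

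## 3. Proof of the theorem

### Step 1. The lifts form a line

**Lemma.** *Let $G=\mathbb R$ or $\mathbb R/2\pi\mathbb Z$. In total degree $4$, the complex $\Omega^{\ge2}(G^\bullet)$ has no nonzero coboundaries, and its cocycles are the constant multiples of $dx_1\wedge dx_2$.*

*Proof.* The only nonzero terms $\Omega^k(G^m)$ have $2\le k\le m$. So there is nothing in total degree $3$, and a cochain of total degree $4$ is a top-degree form $\omega=f(x_1,x_2)\,dx_1\wedge dx_2$ on $G^2$. Then $d\omega=0$, and in coordinates $(x,y,z)$ on $G^3$,
$$
\begin{aligned}
\delta\omega={}&f(y,z)\,dy\wedge dz-f(x+y,z)\,(dx+dy)\wedge dz\\
&+f(x,y+z)\,dx\wedge(dy+dz)-f(x,y)\,dx\wedge dy .
\end{aligned}
$$
This vanishes if $f$ is constant. Conversely, if it vanishes, the coefficients of $dy\wedge dz$ and $dx\wedge dy$ give $f(x+y,z)=f(y,z)$ and $f(x,y+z)=f(x,y)$. So $f$ is constant. ∎

The form $x_1\,dx_2\in\Omega^1(\mathbb R^2)$ satisfies
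$$
\delta(x_1\,dx_2)=y\,dz-(x+y)\,dz+x\,d(y+z)-x\,dy=0 .
$$
Since $\Omega^1$ is the last term of $\mathbb Z(2)$, each $a\in\mathbb R$ gives a class
$$
u_a=[-a\,x_1\,dx_2]\in\widehat H(\mathbb R),\qquad \kappa u_a=[-a\,dx_1\wedge dx_2].
$$
As $B\mathbb R$ is contractible, (2) shows that $\kappa:\widehat H(\mathbb R)\to F(\mathbb R)$ is an isomorphism. By the Lemma, $a\mapsto u_a$ is an isomorphism $\mathbb R\to\widehat H(\mathbb R)$.

### Step 2. Transgression is a substitution

The stack $E$ is presented by the action groupoid $\Gamma\ltimes S^1$, whose nerve is $(\Gamma^m\times S^1)_{m\ge0}$. In the frame $\partial_\theta$, the arrow $(\gamma,\theta)$ acts on $V$ by multiplication by $\gamma'(\theta)$. Hence $q$ is presented by
$$
\Gamma\ltimes S^1\to\mathbb R,\qquad(\gamma,\theta)\mapsto\log\gamma'(\theta),
$$
which is a functor by the chain rule. On $2$-simplices it reads
$$
x_1=\log\gamma_1'(\gamma_2(\theta)),\qquad x_2=\log\gamma_2'(\theta).
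$$
So $\int_{S^1}q^*(x_1\,dx_2)=b$, and $\tau(u_a)$ has cocycle $\exp(-2\pi i\,a\,b)$. That is,
$$
\tau(u_a)=[\widetilde\Gamma_{96\pi^2a}]. \tag{3}
$$
In particular, the image of $\tau$ is exactly the Virasoro family.

### Step 3. Injectivity

Suppose $\tau(u_a)=0$. Taking the logarithm of a smooth splitting gives a smooth real function $\psi$ near the identity of $\Gamma$ with $a\,b(\gamma,\eta)=\psi(\gamma)+\psi(\eta)-\psi(\gamma\eta)$. Therefore
$$
a\big(b(\gamma,\eta)-b(\eta,\gamma)\big)=\psi(\eta\gamma)-\psi(\gamma\eta).
$$
Put $\gamma=\mathrm{id}+sf$ and $\eta=\mathrm{id}+rg$ with $f,g\in C^\infty(S^1)$, and apply $\partial_s\partial_r$ at $s=r=0$. The second derivatives of $\psi$ cancel, leaving
$$
a\int_{S^1}(f'g''-g'f'')\,d\theta=d\psi_{\mathrm{id}}(fg'-f'g).
$$
For $f=\cos n\theta$ and $g=\sin n\theta$, this says $2\pi a\,n^3=n\,d\psi_{\mathrm{id}}(1)$. The cases $n=1,2$ force $a=0$.

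### Step 4. The central charge

Let $G=\mathrm{GL}_2^+$, and let $\alpha\in\widehat H(G)$ be any lift of $p_1$. For a real $2\times2$ matrix $X$, let $\epsilon_X:\mathbb R\to G$ be the homomorphism $x\mapsto\exp(xX)$. By Step 1 we may define a number $Q(X)$ by
$$
\epsilon_X^*\alpha=u_{Q(X)} .
$$

*The function $Q$ is a quadratic form.* Let $\omega\in\Omega^2(G^2)$ be the $2$-form component of a cocycle representing $\kappa\alpha$. By the Lemma, $(\epsilon_X\times\epsilon_X)^*\omega=-Q(X)\,dx_1\wedge dx_2$ as forms. Evaluating at the origin gives $Q(X)=-\omega_{(1,1)}\big((X,0),(0,X)\big)$, which is quadratic in $X$.

*It vanishes on nilpotent matrices.* Conjugate homomorphisms induce isomorphic maps of classifying stacks, so $Q$ is invariant under conjugation by $G$. A nonzero nilpotent $N$ is conjugate to $2N$: use $\mathrm{diag}(2,1)$ in a basis $(Nv,v)$. Thus $Q(N)=4Q(N)$, and $Q(N)=0$.

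Now take
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad K=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
The homomorphism $\epsilon_J$ is the covering $\mathbb R\to\mathrm{SO}_2$. By the Lemma, $\kappa\alpha$ therefore restricts on $\mathrm{SO}_2$ to $[-Q(J)\,dx_1\wedge dx_2]$. Its real cohomology class is $p_1$, so (1) gives $Q(J)=1/4\pi^2$.

Since $(K\pm J)^2=0$, the parallelogram law gives
$$
2Q(K)+2Q(J)=Q(K+J)+Q(K-J)=0,\qquad\text{so}\qquad Q(K)=-\frac1{4\pi^2}. \tag{4}
$$

Finally, let $\alpha=\alpha_2$ belong to a Whitney family, and write $\alpha_1=u_a$. We have $\epsilon_K(x)=\mathrm{diag}(e^x,e^{-x})$, and $x\mapsto-x$ fixes the form $x_1\,dx_2$. The Whitney formula therefore gives $\epsilon_K^*\alpha_2=u_a+u_a$, that is, $Q(K)=2a$. By (4), every Whitney family has the same rank-one member,
$$
\hat p_1=u_{-1/8\pi^2}.
$$
By (3), $\tau(\hat p_1)=[\widetilde\Gamma_{-12}]$. This proves the theorem. ∎

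## 4. Two remarks

**A version with no choice of lift.** Equation (4) holds for every lift $\alpha$ of $p_1$ on $\mathrm{GL}_2^+$. Since $\epsilon_K\circ q$ classifies $V\oplus V^*$, equation (3) gives
$$
\int_{S^1}\alpha(V\oplus V^*)=[\widetilde\Gamma_{-24}]\qquad\text{for every lift }\alpha .
$$

**Comparison of labels.** In [DLW], lifts are labelled by invariant polynomials, through a natural isomorphism that refines the Chern–Weil map. In rank one, their $\hat p_1^\lambda$ has label $(\lambda-\frac1{8\pi^2})A^2$, where $A$ is the coordinate on the Lie algebra $\mathbb R$.

On $\mathbb R/2\pi\mathbb Z$, the Chern–Weil class of $A^2$ is $4\pi^2e^2$. By (1) and the Lemma, $A^2$ must label $[-dx_1\wedge dx_2]$ there, and by naturality it does so on $\mathbb R$ too. So $u_a$ has label $aA^2$. Hence our $\hat p_1$ is their $\hat p_1^0$, and
$$
\tau(\hat p_1^\lambda)=[\widetilde\Gamma_{96\pi^2\lambda-12}].
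$$

## Appendix. A Whitney family exists

The statement of the theorem presupposes a Whitney family. We construct one, so that even this point does not depend on [DLW] or on Bott's isomorphism. We use three textbook facts [MS, §§14–15]:

- $H^4(B\mathrm{GL}_n^+;\mathbb R)=\mathbb R\,p_1$ for $n\ge5$.
- $H^3(BG;\mathbb R)=0$ when $G$ is a product of groups $\mathrm{GL}_n^+$.
- The integral class $p_1(W)=-c_2(W\otimes\mathbb C)$ is additive on oriented bundles, since $c_1(W\otimes\mathbb C)=0$ for them.

Put $\mu_i=g_i^{-1}dg_i$ and $\nu_i=dg_i\,g_i^{-1}$. On the nerve of $\mathrm{GL}_n^+$, consider Shulman's cochain [Sh]
$$
\sigma_n=\frac1{8\pi^2}\Big(\rho-\frac13\chi\Big),\qquad \rho(g_1,g_2)=\operatorname{tr}(\mu_1\nu_2),\qquad \chi(g)=\operatorname{tr}\big((g^{-1}dg)^3\big).
$$
It is a cocycle. Indeed, $d\chi=0$ and $\delta\chi=-3\operatorname{tr}(\mu_1^2\nu_2+\mu_1\nu_2^2)=3\,d\rho$. Also $\delta\rho=0$, because
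$$
\rho(g_1g_2,g_3)+\rho(g_1,g_2)=\operatorname{tr}(\mu_1\nu_2+\mu_2\nu_3+\mu_1g_2\nu_3g_2^{-1})=\rho(g_1,g_2g_3)+\rho(g_2,g_3).
$$

The $\sigma_n$ are additive on block-diagonal matrices. For $n\geq2$, the restriction of $\sigma_n$ to $\mathrm{SO}_2$ is $-dx_1\wedge dx_2/4\pi^2$, since $\operatorname{tr}(J^2)=-2$. By (1) and the first fact, $\sigma_n$ represents the real class $p_1$ for $n\ge5$, and hence for all $n$ by restriction.

By (2), there are classes $\alpha_n$ with $(t,\kappa)\alpha_n=(p_1,[\sigma_n])$. Both components satisfy the Whitney formula. By (2) and the second fact, $(t,\kappa)$ is injective for $\mathrm{GL}_m^+\times\mathrm{GL}_n^+$. So $(\alpha_n)$ is a Whitney family. ∎
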